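\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Bs}{\mathcal{B}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\XX}{\mathbb{X}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[A short proof of a good-$\lambda$ inequality]{A short proof of the Berkovits-Kinnunen-Martell good-$\lambda$ inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the abstract good-$\lambda$ inequality of Berkovits, Kinnunen and Martell, and of the strong and weak type estimates that accompany it. One argument covers both dyadic cubes and balls in a doubling metric measure space. It bounds the integral of $(F-\Theta\lambda)_+$ over a union of cubes or balls from below and from above, both times by the same one-line covering lemma. The maximal operator is never localized, and the two coverings are chosen independently of each other. For balls this also removes a restriction on the ratio of the two levels, so that the abstract theorem now yields exponents of the sharp order $1/\varepsilon$ for Gurov-Reshetnyak weights.
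\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Motivation: from oscillation to integrability}

A function whose mean oscillation is controlled on all subcubes of a cube $Q_0$ is often more integrable than one assumed at the start. A typical instance is the local form of the Fefferman-Stein inequality \cite{FS}: for $f\in L^1(Q_0)$ and $1<p<\infty$,
\[
\fint_{Q_0}|f-f_{Q_0}|^p\,dx\lesssim\fint_{Q_0}(M^\#f)^p\,dx,
\qquad
M^\#f(x)=\sup_{x\in Q\subset Q_0}\fint_Q|f-f_Q|\,dy.
\]
Throughout, $f_E=\fint_E f$ is the mean of $f$ over $E$. The weak $L^p$ theorem of John and Nirenberg \cite{JN}, the self-improvement of generalized Poincar\'e inequalities \cite{FPW,MP} and the higher integrability of Gurov-Reshetnyak weights \cite{GR} are results of the same kind.

L. Berkovits, J. Kinnunen and J. M. Martell \cite{BKM} traced all of them back to one theorem, a local relative of the good-$\lambda$ inequalities in \cite{AM}. Its hypothesis is that, on each cube or ball, a function $F\ge0$ is dominated by a bounded function plus a function with small mean. Its conclusion is that, where an error term $G^*$ is at most $\gamma\lambda$, the level set $\{MF>K\lambda\}$ of the maximal function is small compared with $\{MF>\lambda\}$.

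The theorem is proved twice in \cite{BKM}, for dyadic cubes and for metric balls, and we know of no other proof of the full statement. In both cases the set $\{MF>\lambda\}$ is split into Calder\'on-Zygmund pieces, $M$ is localized to each piece, and the weak $(1,1)$ inequality is applied there. For balls, the decomposition is built as in \cite{MP} so as to control all large dilates of the selected balls. The localization is then a separate geometric argument, which works only if $K$ exceeds a constant coming from the doubling condition.

The purpose of this note is to show that there is no need to work piece by piece. Let $U_t$ be the union of the cubes or balls that meet $\{G^*\le\gamma\lambda\}$ and on which $F$ has mean greater than $t$. Our proof is the chain
\[
(K-\Theta)\lambda\,\mu(U_{K\lambda})
\le c\int_{U_\lambda}(F-\Theta\lambda)_+\,d\mu
\le c^2(\delta+\gamma)\lambda\,\mu(U_\lambda),
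\]
where $\Theta$ and $\delta$ are the constants in the hypothesis and $c=1$ for cubes. Each inequality involves only one family of sets, and follows by summing a bound for means over a disjoint subfamily. Since the integrand is a single function on the whole space, we never have to ask how a ball at level $K\lambda$ is placed relative to the balls selected at level $\lambda$. All that remains of the stopping time is to enlarge a set until its mean drops. The norm estimates then follow by summing a geometric series, without truncating $MF$ or absorbing terms.

The ingredients are classical. The first inequality above is Wiener's weak type argument \cite{W}, and the second is in the spirit of Stein's converse to it \cite{S}. Bounds for the integral of $(F-\lambda)_+$ drive the Garsia-Neveu lemma for martingales, see \cite{Ga}, and the work of A. Korenovskyy, A. Lerner and A. Stokolos \cite{KLS}. Stopping along concentric balls before applying a covering theorem is the exit time argument familiar from Gehring's lemma and from regularity theory, see for instance \cite{AcM}.

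The closest arguments that we know concern special cases: John-Nirenberg spaces in \cite{ABKY}, and a weak Gurov-Reshetnyak class in the work of K. Myyryl\"ainen \cite{My}. They also avoid localizing $M$. To do so they construct two compatible Calder\'on-Zygmund families, with each ball of the upper level inside a dilate of a ball of the lower level, and regroup the first family according to the second. No compatibility or regrouping is needed here. For a different approach to self-improvement, by sparse domination, see \cite{LLO}.

Sections \ref{sec:cubes} and \ref{sec:balls} contain the statements for cubes and for balls. Section \ref{sec:appl} gives an application of the larger range of $K$. Both theorems are proved in Section \ref{sec:proof}, where the only results quoted are the $5r$-covering theorem and the Lebesgue differentiation theorem.

\section{The good-$\lambda$ inequality: dyadic cubes}\label{sec:cubes}

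Let $Q_0\subset\mathbb{R}^n$ be a cube and let $\dd(Q_0)$ be the family of its dyadic subcubes, all taken half-open. The parent of $Q\ne Q_0$ is denoted by $\widehat Q$, and
\[
MF(x)=\sup_{x\in Q\in\dd(Q_0)}F_Q\qquad\text{for }F\ge0.
\]
The symbol $\XX$ stands for either $L^p$ or $L^{p,\infty}$, and $\|\cdot\|_{\XX,S}$ is the corresponding norm on a set $S$, with the measure normalized so that $S$ has mass one.

\begin{theorem}\label{thm:cubes}
Let $0\le F\in L^1(Q_0)$, $\Theta\ge1$ and $\delta\ge0$. Suppose that to each $Q\in\dd(Q_0)$, $Q\ne Q_0$, there correspond measurable functions $G^Q,H^Q\ge0$ and a number $g^Q\ge0$ with
\begin{enumerate}\itemsep=0.15cm
\item[(i)] $F\le G^Q+H^Q$ a.e.\ on $Q$,
\item[(ii)] $H^Q\le\Theta F_{\widehat Q}$ a.e.\ on $Q$,
\item[(iii)] $\fint_Q G^Q\,dx\le\delta F_{\widehat Q}+g^Q$.
\end{enumerate}
Put $g^{Q_0}=0$ and $G^*(x)=\sup_{x\in Q\in\dd(Q_0)}g^Q$. Then, for $\lambda\ge F_{Q_0}$, $K>\Theta$ and $\gamma>0$,
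\begin{equation}\label{gl-cubes}
|\{x\in Q_0:MF>K\lambda,\ G^*\le\gamma\lambda\}|
\le\frac{\delta+\gamma}{K-\Theta}\,|\{x\in Q_0:MF>\lambda\}|.
\end{equation}
If $1<p<\infty$ and $\delta K^p<K-\Theta$ for some $K>\Theta$, then
\begin{equation}\label{norm-cubes}
\|F\|_{\XX,Q_0}\le\|MF\|_{\XX,Q_0}
\le C_{p,\Theta,\delta}\big(\|G^*\|_{\XX,Q_0}+F_{Q_0}\big).
\end{equation}
\end{theorem}

This contains \cite[Theorem 2.1]{BKM}, with the same constant in \eqref{gl-cubes}. Indeed, the range $p<1+\log(1/(2\delta))/\log(2\Theta)$ given there is our condition with $K=2\Theta$.

\section{The good-$\lambda$ inequality: spaces of homogeneous type}\label{sec:balls}

Let $(X,d)$ be a metric space with a Borel regular doubling measure $\mu$ that is positive and finite on balls. Each ball $B$ is open and has a specified center $x_B$ and radius $r_B$, and $tB=B(x_B,tr_B)$. We fix $c_\mu\ge1$ and $D>0$ such that
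\begin{equation}\label{doubling}
\mu(B')\le c_\mu\,(r_{B'}/r_B)^D\mu(B)
\qquad\text{if }B\subset B'\text{ and }r_B\le r_{B'}.
\end{equation}
Given a ball $B_0$ and $\eta>0$, set
\[
\widehat B_0=(1+\eta)B_0,\qquad
\Bs=\{B:x_B\in B_0,\ r_B\le\eta r_{B_0}\},\qquad
MF(x)=\sup_{x\in B\in\Bs}F_B,
\]
where $\sup\emptyset=0$. Every ball of $\Bs$ lies in $\widehat B_0$.

\begin{theorem}\label{thm:balls}
Let $0\le F\in L^1(\widehat B_0)$, $\Theta\ge1$, $\delta\ge0$ and $\tau\ge1$. Let numbers $g^B\ge0$, $B\in\Bs$, be given, and suppose that whenever $\tau B\in\Bs$ there are measurable functions $G^B,H^B\ge0$ with
\begin{enumerate}\itemsep=0.15cm
\item[(i)] $F\le G^B+H^B$ a.e.\ on $B$,
\item[(ii)] $H^B\le\Theta F_{\tau B}$ a.e.\ on $B$,
\item[(iii)] $\fint_B G^B\,d\mu\le\delta F_{\tau B}+g^B$.
\end{enumerate}
Put $G^*(x)=\sup_{x\in B\in\Bs}g^B$,
\[
C_\mu=(c_\mu5^D)^2\qquad\text{and}\qquad\lambda_0=c_\mu\big(5\tau(1+1/\eta)\big)^D.
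\]
Then, for $\lambda\ge\lambda_0F_{\widehat B_0}$, $K>\Theta$ and $\gamma>0$,
\begin{equation}\label{gl-balls}
\mu\{x\in\widehat B_0:MF>K\lambda,\ G^*\le\gamma\lambda\}
\le C_\mu\frac{\delta+\gamma}{K-\Theta}\,\mu\{x\in\widehat B_0:MF>\lambda\}.
\end{equation}
If $1<p<\infty$ and $C_\mu\delta K^p<K-\Theta$ for some $K>\Theta$, then
\begin{equation}\label{norm-balls}
\Big(\frac{\mu(B_0)}{\mu(\widehat B_0)}\Big)^{1/p}\|F\|_{\XX,B_0}
\le\|MF\|_{\XX,\widehat B_0}
\le C\big(\|G^*\|_{\XX,\widehat B_0}+F_{\widehat B_0}\big),
\end{equation}
where $C$ depends only on $p,\Theta,\delta,\tau,\eta,c_\mu$ and $D$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 6.4]{BKM}. There (i)--(iii) are assumed for all $B\in\Bs$, and \eqref{gl-balls} is obtained for $K>\max\{\Theta,c_\mu3^D\}$. The range of $p$ given there is $C_\mu\delta K^p<\Theta$ with $K=2\max\{\Theta,c_\mu3^D\}$, which implies our condition because $\Theta\le K-\Theta$.

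The first factor in \eqref{norm-balls} only converts one normalization into the other, and it is at least $(c_\mu(1+\eta)^D)^{-1/p}$. It is implicit in \cite[(6.6)]{BKM} and should also be understood in \cite[(6.7)]{BKM}, as $F=\chi_{B_0}$ on the real line shows.
\end{remark}

\section{Application: Gurov-Reshetnyak classes}\label{sec:appl}

The applications in \cite{BKM} use only the statements above, so we do not repeat them. We record one consequence of being able to take $K$ close to $\Theta$ for balls.

\begin{corollary}
Let $\tau\ge1$, $\varepsilon>0$ and $0\le w\in L^1(\widehat B_0)$, and suppose that
\begin{equation}\label{GR}
\fint_B(w-w_{\tau B})_+\,d\mu\le\varepsilon\,w_{\tau B}\qquad\text{whenever }\tau B\in\Bs.
\end{equation}
If $1<p\le(eC_\mu\varepsilon)^{-1}$, then $\|w\|_{L^p,B_0}\le Cw_{\widehat B_0}$, with $C$ depending only on $p,\tau,\eta,c_\mu$ and $D$.
\end{corollary}

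\begin{proof}
Apply Theorem \ref{thm:balls} with $F=w$, $G^B=(w-w_{\tau B})_+$, $H^B=w_{\tau B}$, $g^B=0$, $\Theta=1$ and $\delta=(eC_\mu p)^{-1}\ge\varepsilon$. For $K=p/(p-1)$ we have $C_\mu\delta K^p/(K-1)=K^{p-1}/e<1$, so \eqref{norm-balls} holds.
\end{proof}

For $\tau=1$, \eqref{GR} is the Gurov-Reshetnyak condition with parameter $2\varepsilon$, and the order $1/\varepsilon$ is sharp, see \cite{AB,KLS}. In metric spaces this order is due to \cite{AB} for $\tau=1$ and to \cite{My} for general $\tau$. What is new is that it follows from the abstract theorem, whose original range of exponents is of order $\log(1/\varepsilon)$.

\section{Proof of Theorems \ref{thm:cubes} and \ref{thm:balls}}\label{sec:proof}

We treat the two theorems together, with the following notation. For cubes, $\mu$ is Lebesgue measure.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|cccccc}
 & S & \Bs & \widetilde B & B^+ & c & \lambda_*\\ \hline
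\text{cubes} & Q_0 & \dd(Q_0) & B & \text{parent of }B & 1 & F_{Q_0}\\
\text{balls} & \widehat B_0 & \Bs & 5B & 5\tau B & c_\mu5^D & \lambda_0F_{\widehat B_0}
\end{array}
\]
In both cases $B\subset\widetilde B\subset B^+$ and $\mu(\widetilde B)\le c\,\mu(B)$. Unions of members of $\Bs$ are measurable, and hence so are $MF$ and $G^*$. We need two facts.

\begin{enumerate}\itemsep=0.15cm
\item[(a)] \emph{Every $\Fs\subset\Bs$ has a countable disjoint subfamily $\{B_i\}$ such that the sets $\widetilde B_i$ cover $\bigcup\Fs$.}
\item[(b)] \emph{If $B\in\Bs$ and $F_B>\lambda_*$, then $\widetilde B,B^+\in\Bs$. Thus \textup{(i)--(iii)} hold on $\widetilde B$, with $F_{B^+}$ as the mean on the right-hand side.}
\end{enumerate}

For cubes, take the maximal members of $\Fs$ in (a), and note that $B\ne Q_0$ in (b). For balls, (a) is the $5r$-covering theorem \cite[Theorem 1.2]{H}; the subfamily is countable because $\mu(S)<\infty$. As for (b), a ball $B\in\Bs$ with $5\tau r_B>\eta r_{B_0}$ satisfies $F_B\le F_S\,\mu(S)/\mu(B)\le\lambda_0F_S$ by \eqref{doubling}.

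\begin{lemma}\label{lem:sum}
Let $U$ be the union of a family $\Fs\subset\Bs$, and let $u,v\ge0$ be measurable. If $u_{\widetilde B}\le v_B$ for every $B\in\Fs$, then $\int_Uu\,d\mu\le c\int_Uv\,d\mu$.
\end{lemma}

\begin{proof}
With $\{B_i\}$ as in (a),
\[
\int_Uu\,d\mu\le\sum_i\mu(\widetilde B_i)\,u_{\widetilde B_i}
\le c\sum_i\mu(B_i)\,v_{B_i}\le c\int_Uv\,d\mu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{gl-cubes} and \eqref{gl-balls}]
Let $\lambda\ge\lambda_*$. We may assume $\lambda>0$, since otherwise $F=0$ a.e.\ on $S$. Put $\varphi=(F-\Theta\lambda)_+$ and
\[
\Fs_t=\big\{B\in\Bs:F_B>t\text{ and $B$ meets }\{G^*\le\gamma\lambda\}\big\},
\qquad U_t=\bigcup\Fs_t.
\]
Directly from the definitions,
\begin{equation}\label{incl}
\{MF>K\lambda,\ G^*\le\gamma\lambda\}\subset U_{K\lambda}\subset U_\lambda\subset\{MF>\lambda\}.
\end{equation}

If $B\in\Fs_{K\lambda}$, then $\varphi_B\ge F_B-\Theta\lambda>(K-\Theta)\lambda$. Lemma \ref{lem:sum}, with $u=(K-\Theta)\lambda$ and $v=\varphi$, gives
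\begin{equation}\label{lower}
(K-\Theta)\lambda\,\mu(U_{K\lambda})\le c\int_{U_{K\lambda}}\varphi\,d\mu.
\end{equation}

Next, each chain $B\subset B^+\subset B^{++}\subset\cdots$ that starts in $\Fs_\lambda$ must leave it, because the side length or radius at least doubles at each step. So $U_\lambda$ is the union of those $B\in\Fs_\lambda$ for which $B^+\notin\Fs_\lambda$. Take such a $B$. By (b), $\widetilde B$ and $B^+$ belong to $\Bs$, and both meet $\{G^*\le\gamma\lambda\}$. Hence $g^{\widetilde B}\le\gamma\lambda$ and $F_{B^+}\le\lambda$. Now (i) and (ii) give $\varphi\le G^{\widetilde B}$ a.e.\ on $\widetilde B$, and then (iii) gives $\varphi_{\widetilde B}\le(\delta+\gamma)\lambda$. Lemma \ref{lem:sum}, with $u=\varphi$ and $v=(\delta+\gamma)\lambda$, yields
\begin{equation}\label{upper}
\int_{U_\lambda}\varphi\,d\mu\le c\,(\delta+\gamma)\lambda\,\mu(U_\lambda).
\end{equation}
Together, \eqref{incl}, \eqref{lower} and \eqref{upper} prove the good-$\lambda$ inequality with constant
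\[
\theta=c^2\,\frac{\delta+\gamma}{K-\Theta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{norm-cubes} and \eqref{norm-balls}]
The left-hand inequalities hold because $F\le MF$ a.e.\ on $Q_0$, respectively on $B_0$, by the Lebesgue differentiation theorem, see \cite[Theorem 1.8]{H}.

By the assumption on $p$, we can choose $K>\Theta$ and $0<\gamma<1$, depending only on $p,\Theta,\delta$ and $c$, so that $\theta K^p<1$. Write $d_f(\lambda)=\mu\{x\in S:f>\lambda\}/\mu(S)$ and $h=\max\{G^*,\lambda_*\}$. Then
\[
d_{MF}(K\lambda)\le\theta\,d_{MF}(\lambda)+d_h(\gamma\lambda)\qquad\text{for all }\lambda>0.
\]
For $\lambda\ge\lambda_*$ this follows from the good-$\lambda$ inequality, and for $\lambda<\lambda_*$ the last term equals $1$. Since $\theta<1$ and $d_{MF}\le1$, iteration gives
\[
d_{MF}(\lambda)\le\sum_{j=1}^\infty\theta^{j-1}d_h(\gamma K^{-j}\lambda).
\]
Integrate this against $p\lambda^{p-1}d\lambda$ if $\XX=L^p$. Multiply it by $\lambda^p$ and take the supremum if $\XX=L^{p,\infty}$. In either case, using $d_h\le d_{G^*}+\chi_{(0,\lambda_*)}$, we obtain
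\[
\|MF\|_{\XX,S}^p
\le\sum_{j=1}^\infty\theta^{j-1}\Big(\frac{K^j}{\gamma}\Big)^p\|h\|_{\XX,S}^p
\le\frac{(K/\gamma)^p}{1-\theta K^p}\big(\|G^*\|_{\XX,S}^p+\lambda_*^p\big).\qedhere
\]
\end{proof}

\end{document}
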